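\documentclass[11pt, reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\sA{{\cal A}}
\def\sS{{\cal S}}
\def\sR{{\cal R}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Exact heat kernel asymptotics for the fractional Laplacian with supercritical killings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p(t,x,y)$ be the heat kernel of $-(-\Delta)^{\alpha/2}-\kappa$, where $\kappa$ is a supercritical killing potential such as $b|x|^{-\beta}$, $\beta>\alpha$. We give an explicit function whose ratio to $p(t,x,y)$ tends to one as $t\to0$, uniformly in $x$ and $y$. For $b|x|^{-\beta}$ the relative error is $t^{1-\alpha/\beta}$ up to a logarithmic factor, and this exponent is optimal. We also treat singularities arbitrarily close to the Hardy potential, where an integral test decides whether a correction factor is needed, and potentials that blow up on general closed sets. Finally, we obtain uniform asymptotics as $t\to\infty$ and the asymptotics of the Green function at the singularity.
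\end{abstract}
\allowdisplaybreaks

\section{Introduction}\label{s:intro}

Let $Y$ be the isotropic $\alpha$-stable process in $\R^d$, where $d\ge1$ and $0<\alpha<2$. Its generator is $L=-(-\Delta)^{\alpha/2}$, its transition density is denoted by $q(t,x,y)$, and its L\'evy density is
$$
\nu(z)=\sA|z|^{-d-\alpha},\qquad \sA=\frac{\alpha2^{\alpha-1}\Gamma((d+\alpha)/2)}{\pi^{d/2}\Gamma(1-\alpha/2)}.
$$
A Borel function $\kappa:\R^d\to[0,\infty]$ defines the Feynman-Kac semigroup
$$
P_tf(x)=\E_x\big[e^{-A_t}f(Y_t)\big],\qquad A_t=\int_0^t\kappa(Y_s)ds .
$$
We write $p^\kappa(t,x,y)$, or simply $p(t,x,y)$, for its density, and we put $\R^d_0=\R^d\setminus\{0\}$.

Consider $\kappa(x)=b|x|^{-\beta}$ with $b>0$. If $\beta<\alpha\wedge d$, then $\kappa$ is a Kato potential and $p$ is comparable to $q$ for bounded times \cite{Song}. For the Hardy potential, $\beta=\alpha$, sharp two-sided bounds are given in \cite{CKSV,JW}; see \cite{BGJP} for the opposite sign. The supercritical case $\beta>\alpha$ was studied by Cho and Song. They proved in \cite[Theorem 1.1]{CS} that $C^{-1}H_{\lambda_2}\le p\le CH_{\lambda_1}$ on $(0,T]\times\R^d_0\times\R^d_0$ for some $\lambda_1,\lambda_2>0$, where
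\begin{equation}\label{e:CS}
H_\lambda(t,x,y)=\Big(1\wedge\frac{|x|^\beta}{t}\Big)\Big(1\wedge\frac{|y|^\beta}{t}\Big)\bigg[e^{-\lambda t/(|x|\vee|y|)^\beta}q(t,x,y)+\frac{t^2}{(t^{1/\beta}+|x-y|)^{d+2\alpha}}\bigg].
\end{equation}
They also found two-sided bounds for large times and for the Green function $G^\kappa=\int_0^\infty p\,dt$. Since $\lambda_1\ne\lambda_2$, the two small time bounds can differ by a power of $t$. Unmatched constants in the exponent also occur in the later estimates for confining potentials \cite{CKW} and for the Laplacian with supercritical killing \cite{CKS}.

Our aim is to determine $p$ up to a factor $1+o(1)$, with no restriction on $x$ and $y$. Let
$$
E(a,a')=\int_0^1e^{-sa-(1-s)a'}ds,
$$
which equals $(e^{-a}-e^{-a'})/(a'-a)$ when $a\neq a'$. With $V=t\kappa$ and $m=V(x)\wedge V(y)$, we define $F=F_1+F_2$ by
\begin{align*}
F_1(t,x,y)&=q(t,x,y)\,E(V(x),V(y)),\\
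F_2(t,x,y)&=\int_{\{z:\,V(z)\le m-1\}}\frac{q(t,x,z)\,q(t,z,y)\,e^{-V(z)}}{(V(x)-V(z))(V(y)-V(z))}\,dz.
\end{align*}
The term $F_1$ describes a path that waits near $x$ and then near $y$. In $F_2$ the path jumps to a point $z$ where the killing is weaker, waits there, and then jumps to $y$.

Let $q^0$ be the transition density of $Y$ killed on hitting the origin, and let $G_\mu(z)=\int_0^\infty e^{-\mu s}q(s,0,z)ds$. We write $f\sim g$ if $f/g\to1$. The word \emph{uniformly} means that $\sup_{x,y}|f/g-1|\to0$, the supremum being over all $x,y\in\R^d_0$. For the power potential our results read as follows.

\begin{thm}\label{t:main}
Let $\kappa(x)=b|x|^{-\beta}$ with $b>0$ and $\beta>\alpha$.

\noindent(i) {\rm\bf(Small time asymptotics)} There is $C>0$ such that for all small $t$,
\begin{equation}\label{e:rate}
\sup_{x,y\in\R^d_0}\bigg|\frac{p(t,x,y)}{F(t,x,y)}-1\bigg|\le C\,t^{1-\alpha/\beta}\Big(\log\frac1t\Big)^{C},
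\end{equation}
and the left-hand side is not $o(t^{1-\alpha/\beta})$. Moreover, uniformly as $t\to0$,
\begin{equation}\label{e:explicit}
p(t,x,y)\sim F_1(t,x,y)+\frac{\sA^2|\mathbb S^{d-1}|}{\beta b^2}\,\Gamma\Big(\frac{d+2\alpha}{\beta}\Big)\frac{|x|^\beta|y|^\beta}{(bt)^{(d+2\alpha)/\beta}}\,\1_{\{|x|\vee|y|\le(bt)^{1/\beta}\}}.
\end{equation}

\noindent(ii) {\rm\bf(Large time asymptotics)} There is $h:\R^d_0\to(0,\infty)$ such that, uniformly as $t\to\infty$,
\begin{equation}\label{e:large}
p(t,x,y)\sim h(x)h(y)\times\begin{cases}
q(t,x,y)&\mbox{if }d>\alpha,\\[2pt]
|x|^{1-\alpha}|y|^{1-\alpha}q^0(t,x,y)&\mbox{if }d=1<\alpha,\\[4pt]
\dfrac{q(t,x,y)}{\log(t+|x|)\log(t+|y|)}&\mbox{if }d=1=\alpha.
\end{cases}
\end{equation}

\noindent(iii) {\rm\bf(Green function asymptotics)} As $(x,y)\to(0,0)$ with $x\ne y$,
$$
G^\kappa(x,y)\sim G_{\sqrt{\kappa(x)\kappa(y)}}\,(x-y).
$$
\end{thm}

\begin{remark}
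In particular, \eqref{e:explicit} gives small time bounds with the same function on both sides. No $H_\lambda$ can serve this purpose. Indeed, fix $a\ge b$ and let $t\to0$ with $t\kappa(x)=a$. Then $p(t,x,x)/q(t,x,x)\to e^{-a}$, whereas $H_\lambda(t,x,x)/q(t,x,x)\to(b/a)^2e^{-\lambda a/b}$. These limits are not comparable as $a\to\infty$, whatever $\lambda$ is.
\end{remark}

We now describe the general potentials. Let $\psi:(0,\infty)\to(0,\infty)$ be continuous and strictly increasing, with $\psi(1)=1$, and suppose that for some $0<\beta_1\le\beta_2$ and $\Lambda\ge1$,
\begin{equation}\label{e:psi}
\Lambda^{-1}(R/r)^{\beta_1}\le\psi(R)/\psi(r)\le\Lambda(R/r)^{\beta_2},\qquad 0<r\le R.
\end{equation}

\begin{defn}
(i) Assume that $\psi(r)=o(r^\alpha)$ as $r\to0$. We write $\kappa\in\sS(\psi)$ if $\kappa(0)=\infty$, $\kappa(x)\asymp1/\psi(|x|)$ for $0<|x|\le1$, and $\kappa$ is bounded on $\{|x|>1\}$.

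(ii) We call $\kappa\in\sS(\psi)$ \emph{regular} if, as $s\to0$,
$$
\omega(s):=\sup\big\{|\kappa(z)/\kappa(x)-1|:\ 0<|x|\le1/2,\ |z-x|\le s|x|\big\}=o\big(1/\log(1/s)\big).
$$
\end{defn}

The classes in \cite{CS} require $\beta_1>\alpha$, while we only need $|x|^\alpha\kappa(x)\to\infty$ at the origin. For regular $\kappa$, Theorem \ref{t:small} gives uniform small time asymptotics in this whole range. They reduce to $p\sim F$ if and only if
\begin{equation}\label{e:Dini}
\int_0^1\frac{\psi(r)}{r^{1+\alpha}}\,dr<\infty .
\end{equation}
Even without regularity, \eqref{e:Dini} is the exact condition for the small time bounds of \cite{CS} (Remark \ref{r:Dini}). Some regularity is necessary for our formula, since $o$ cannot be replaced by $O$ in the definition (Remark \ref{r:modulus}). The large time result, Theorem \ref{t:large}, needs none. Theorem \ref{t:sets} covers general singular sets, with a power rate that we have not optimized. We do not know whether the logarithm in \eqref{e:rate} can be removed.

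For small times we expand $p$ according to the number of large jumps. Separating these jumps is Meyer's construction \cite{Meyer}; see \cite{BGK} for its use in heat kernel bounds and \cite{KMPW} for a recent application to Feynman-Kac semigroups. To discard paths with three or more large jumps we use the direct jump inequality, as in \cite{KL,KS}. The competition between one and two jumps is already visible in \cite{CS,CKW}. What is new here is that every error is controlled relative to $p$ itself. The rate \eqref{e:rate} then comes from a parametrix argument. For large times we refine the factorization method of \cite{BGR,CKSV}. Related large time limits at fixed points can be found in \cite{Port,YYY,BPW}.

Section \ref{s:2} contains preliminaries, and Section \ref{s:3} deals with survival probabilities. In Section \ref{s:4} we prove a key proposition at time one, from which the small time results are derived in Section \ref{s:5}. Sections \ref{s:6} and \ref{s:7} treat large times and the Green function. The Appendix contains a commutator estimate needed for \eqref{e:rate}.

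\section{Preliminaries}\label{s:2}

The letters $c,C$ denote positive constants that may change from line to line, and $\tau_B$ is the exit time of $Y$ from $B$. We use the following standard estimates (see \cite{BG,BJ,Kol}), where $i=1,2$:
\begin{gather}
q(t,x,y)\asymp t\,(t^{1/\alpha}+|x-y|)^{-d-\alpha},\qquad \P_x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha},\label{e:q}\\
|q(t,x,y)-t\nu(x-y)|\le\frac{Ct^2}{|x-y|^{d+2\alpha}},\qquad |\nabla_x^iq(t,x,y)|\le\frac{Cq(t,x,y)}{(t^{1/\alpha}+|x-y|)^{i}}.\label{e:q2}
\end{gather}
By scaling they imply $|\partial_tq|\le Cq/t$. Integration in time gives
\begin{equation}\label{e:G}
\mu^2G_\mu\le C\nu,\qquad \mu^2G_\mu(z)=\big(1+O(\mu^{-1}|z|^{-\alpha})\big)\nu(z),\qquad \E_xe^{-\mu\tau_{B(x,r)}}\le C\mu^{-1}r^{-\alpha}.
\end{equation}

Let $\Q^t_{x,y}$ be the bridge measure of $Y$, with total mass $q(t,x,y)$. We use the version $p(t,x,y)=\Q^t_{x,y}[e^{-A_t}]$, which is symmetric and satisfies the Chapman-Kolmogorov equation everywhere. With $\kappa_r(x)=r^\alpha\kappa(rx)$,
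\begin{equation}\label{e:scale}
p^\kappa(t,x,y)=r^{-d}p^{\kappa_r}(t/r^\alpha,x/r,y/r),
\end{equation}
and $F_1,F_2$ scale in the same way.

Under $\P_0$, the integral $\int_0^s|Y_u|^{-\alpha}du$ has a law independent of $s$ and increases strictly while it is finite. Hence it is infinite. So for $\kappa\in\sS(\psi)$, paths that hit the origin carry no weight. Thus $p\le q^0$, and $p$ is the kernel considered in \cite{CS}.

We use Dynkin's formula $P_tf=f+\int_0^tP_s(Lf-\kappa f)ds$ when $\kappa f$ is bounded, and the inequality $P_tf\le f+\int_0^tP_sLf\,ds$ when $f\ge0$. Both follow from the case of the bounded potentials $\kappa\wedge n$.

Put $e_a(s)=e^{-as}$ and let $*$ denote convolution on $[0,\infty)$ for functions of time. Then $E(a,a')=e_a*e_{a'}(1)$. We set $E(a,v,a')=e_a*e_v*e_{a'}(1)$.

\begin{lem}\label{l:E}
Let $a,a',v\ge0$, $m=a\wedge a'$, $W=(1+a)^{-1}(1+a')^{-1}$ and
$$
S(v)=\frac{e^{-v}}{(a-v)(a'-v)}\1_{\{v\le m-1\}}.
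$$
(i) $ce^{-m}W\le E(a,a')\le Ce^{-m/2}W$ and $E(a,v,a')\ge ce^{-v}W$.

\noindent(ii) $|E(a,v,a')-S(v)|\le3E(a,a')$ and $S(v)\le(2+v)^2e^{-v}W$.
\end{lem}
\begin{proof}
Part (i) follows from $E(a,a')\asymp e^{-m}/(1+|a-a'|)$ and $E(a,v,a')\ge e^{-v}\int_0^{1/2}e_a\int_0^{1/2}e_{a'}$.

If $v>m-1$, then $e_m*e_v\le e\cdot e_m$ on $[0,1]$, so $E(a,v,a')\le eE(a,a')$. If $v\le m-1$, then
$$
0\le S(v)-E(a,v,a')=e^{-v}\int_1^\infty e_{a-v}*e_{a'-v}(s)\,ds\le E(a,a')\int_1^\infty se^{1-s}ds=2E(a,a').
$$
In this case we also have $1+a\le(2+v)(a-v)$, and likewise for $a'$.
\end{proof}

\section{Survival probability estimates}\label{s:3}

For any $\kappa$ and $t>0$, define
$$
w_t=\frac1{1/t+\kappa},\qquad \phi_t=\int_0^\infty e^{-s/t}P_s1\,ds,\qquad \chi_t=\frac{\phi_t}{w_t}\quad\mbox{on }D:=\{\kappa<\infty\},
$$
and put $\chi_t=0$ off $D$. Thus $\chi_t(x)$ compares the discounted lifetime with the value it would have if the process stayed at $x$. Note that $\phi_t\le t$. We often omit the index $t$.

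\begin{lem}\label{l:chi}
Let $x\in D$ and $\mu=1/w(x)$. Then
\begin{equation}\label{e:U}
\chi(x)\le1+\int\mu^2G_\mu(x-z)\,(w(z)-w(x))_+\,\chi(z)\,dz.
\end{equation}
If $0<\delta<1$ and $w\ge(1-\delta)w(x)$ on $B=B(x,\varrho)$, then
\begin{equation}\label{e:L}
\chi(x)\ge\big(1-\delta-Cw(x)\varrho^{-\alpha}\big)\Big(1+\inf_{u\in B}\int_{|z-x|>2\varrho}\nu(z-u)w(z)\chi(z)\,dz\Big).
\end{equation}
\end{lem}
\begin{proof}
Put $U=1/t+\kappa$. Along every path,
$$
e^{-\int_0^sU(Y_u)du}\le e^{-\mu s}+\int_0^se^{-\mu r}(\mu-U(Y_r))_+\,e^{-\int_r^sU(Y_u)du}\,dr.
$$
Indeed, for bounded $U$ this is an identity once the positive part is removed, and the general case follows by truncation. Taking expectations and integrating in $s$ gives \eqref{e:U}.

For \eqref{e:L}, let $\mu'=\mu/(1-\delta)$. By the strong Markov property and the L\'evy system formula,
$$
\phi(x)\ge\E_x\int_0^{\tau_B}e^{-\mu's}\Big(1+\int_{|z-x|>2\varrho}\nu(z-Y_s)\phi(z)dz\Big)ds.
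$$
Now use the last bound in \eqref{e:G}.
\end{proof}

\begin{prop}\label{p:chi}
Let $\kappa\in\sS(\psi)$ with $\omega(0+)=0$, and put $I_t(x)=\int_{|z|>|x|}\nu(z)w_t(z)dz$. For every $\delta\in(0,1)$ and all sufficiently small $t$,
$$
(1-\delta)e^{(1-\delta)I_t(x)}\le\chi_t(x)\le(1+\delta)e^{(1+\delta)I_t(x)},\qquad x\in\R^d_0.
$$
In particular, $\chi_t\to1$ uniformly if \eqref{e:Dini} holds. Otherwise $\lim_{x\to0}\chi_t(x)=\infty$ for all small $t$.
\end{prop}
\begin{proof}
Since $\psi(r)=o(r^\alpha)$, we have $\eps_t:=\sup_xw_t(x)|x|^{-\alpha}\to0$. Polar coordinates give, for $a>0$,
$$
|I(x)-I(z)|\le C\eps_t\Big|\log\frac{|x|}{|z|}\Big|,\qquad \int_{|z|>|x|}\nu\,w\,e^{aI}dz=\frac{e^{aI(x)}-1}{a}.
$$
Fix $\delta'>0$ much smaller than $\delta$. Choose $s\in(0,\delta')$ so that, for small $t$, $|w(z)/w(x)-1|\le\delta'$ whenever $|z-x|\le s|x|$. This is possible because $\omega(0+)=0$ and $\kappa$ is bounded away from the origin. Below, $t$ is small depending on $s$, and $c_0>0$ is arbitrary.

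\emph{Upper bound.} Let $a=1+\delta$ and $M=\sup_{\{w\ge c_0\}}\chi e^{-aI}\le t/c_0$. Suppose that $M>a$. For $|x|>1/2$ we have $\chi(x)\le1+Ct\le a$. Let $|x|\le1/2$ and $w(x)\ge c_0$. By \eqref{e:psi}, $w(z)>w(x)$ implies $|z|\ge c|x|$, and hence $\chi(z)\le Me^{aI(z)}\le2Me^{aI(x)}$. We split the integral in \eqref{e:U} into three parts.
\begin{itemize}
\item The set $\{|z-x|\le s|x|\}$ contributes at most $2\delta'Me^{aI(x)}$, since $\int\mu G_\mu=1$.
\item The rest of $\{|z|\le|x|/s\}$ contributes at most $C_s\eps_tMe^{aI(x)}$, by \eqref{e:G}.
\item On $\{|z|>|x|/s\}$ we have $\mu^2G_\mu(x-z)\le(1+C\delta')\nu(z)$, again by \eqref{e:G}.
\end{itemize}
Therefore
$$
\chi(x)\le1+\frac Ma(e^{aI(x)}-1)+C\delta'Me^{aI(x)}\le\Big(\frac1a+C\delta'\Big)Me^{aI(x)}.
$$
As $1/a+C\delta'<1$, this contradicts the definition of $M$.

\emph{Lower bound.} Let $a=1-\delta$ and $M=\inf_{|x|\ge c_0}\chi e^{-aI}$. By \eqref{e:L} with $\varrho=s|x|$,
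$$
\chi(x)\ge(1-C\delta')\Big(1+\int_{|z|>|x|/s}\nu w\chi\,dz\Big).
$$
In particular $M>0$. If $M<a$, then for $|x|\ge c_0$ the right-hand side is at least
$$
(1-C\delta')\frac Ma\,e^{aI(x/s)}\ge(1-2C\delta')\frac Ma\,e^{aI(x)},
$$
which is again a contradiction.

Finally, $\sup_xI_t(x)=\int\nu w_t$. This tends to $0$ under \eqref{e:Dini} and is infinite otherwise.
\end{proof}

The next lemma is used for large times. We fix a smooth $\varphi:\R^d\to[0,1]$ that vanishes on $B(0,1)$ and equals $1$ off $B(0,2)$.

\begin{lem}\label{l:apriori}
Let $\kappa\ge0$ be arbitrary and $u=\int_0^1P_s1\,ds$. With constants depending only on $d$ and $\alpha$:

\noindent(i) $\int p(1/2,x,z)q(1,z,y)dz\le Cu(x)q(1,x,y)$;

\noindent(ii) if $\kappa\le1$ off $B(0,1)$, then $P_1\varphi\ge cu$.
\end{lem}
\begin{proof}
(i) Let $f=q(1,\cdot,y)$ and $g=f\varphi(\cdot-x)$. We have $|Lf|\le Cf$, and the $C^2$ norm of $f-g$ is at most $Cf(x)$. So $Lg\le Cg+Cf(x)$. Since $g(x)=0$, Dynkin's formula and Gronwall's lemma give $P_{1/2}g(x)\le Cf(x)u(x)$. Also $P_{1/2}(f-g)(x)\le Cf(x)P_{1/2}1(x)\le Cf(x)u(x)$.

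(ii) The continuous function $L\varphi$ is bounded, and it is positive on the compact set $\{\varphi=0\}$. Hence $L\varphi-\kappa\varphi\ge c-C\varphi$. So $\partial_sP_s\varphi\ge cP_s1-CP_s\varphi$, and we integrate.
\end{proof}

\section{Key proposition for small time asymptotics}\label{s:4}

In this section $t=1$ and we drop the time variable. The potential is denoted by $V$, and $V_N=V\wedge N$. All constants depend only on $d$ and $\alpha$.

\begin{prop}\label{p:key}
There are $\eta_0,\theta>0$ with the following property. Let $V:\R^d\to[0,\infty]$ be Borel, $0<\eta\le\eta_0$ and $N\ge1/\eta$. Assume that

\noindent{\rm(V1)} $|V_N(x)-V_N(z)|\le\eta$ whenever $|x-z|\le1$;

\noindent{\rm(V2)} for every $x\in D$ there is $z$ with $V(z)+\log(1+|x-z|)\le\eta N$.

\noindent Then $p(x,y)=(1+O(\eta^\theta))\,\chi(x)\chi(y)F(x,y)$ for all $x,y\in D$.
\end{prop}

No regularity of $V$ is assumed above the level $N$. The proof is at the end of the section. Set
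$$
k=d+\alpha+1,\qquad\rho=\eta^{-1/(k+1)},\qquad\eps=\rho^{-\alpha/2},\qquad K=\sqrt\eta\,N.
$$
For small $\eta_0$ we have $\eta\rho^k\le\eps$, $K/N\le\eps$ and $\rho\vee\sqrt N\le K\le N/4$. By (V1),
\begin{equation}\label{e:Lip}
|V_N(x)-V_N(z)|\le\eta(1+|x-z|)\le\eta+|x-z|/\rho,\qquad x,z\in\R^d.
\end{equation}
Let $J(z)=\sA(|z|\vee\rho)^{-d-\alpha}$ and $\lambda=\int J\asymp\eps^2$. Then
\begin{equation}\label{e:J}
J(z+z')\le e^{(d+\alpha)|z'|/\rho}J(z),\qquad J*J\le C\lambda J,\qquad J(x-y)\le Cq(x,y).
\end{equation}
We write $Y-Y_0$ as the sum of a compound Poisson process with L\'evy density $J$, whose jumps we call \emph{large}, and an independent symmetric L\'evy process $Z$ with L\'evy density $\nu-J$. The jumps of $Z$ are at most $\rho$, and $Z_s$ has a continuous density bounded by $e^{\lambda s}q(s,0,\cdot)$. Let $\wt\Q^s_{x,y}$ be the bridge measures of $x+Z$. Put
\begin{gather*}
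M_s=\rho^{-1}\sup_{u,u'\le s}|Z_u-Z_{u'}|,\qquad \wt A_s=\int_0^sV(x+Z_u)du,\qquad \sigma_x(s)=\E e^{-\wt A_s},\qquad\Phi(x)=\int_0^1\sigma_x,\\
\sigma^+_x(s)=\E\big[e^{-\wt A_s+kM_s}\big],\qquad\sigma^-_x(s)=\E\big[e^{-\wt A_s}(1-kM_s)_+\big].
\end{gather*}

\begin{lem}\label{l:moment}
For $j\ge1$ and $s\le1$,
\begin{equation}\label{e:moment}
\E\big[e^{-\wt A_s}(e^{jM_s}-1)\big]\le C_j\eps\,(\sigma_x(s)+\Phi(x)).
\end{equation}
In particular, $\E e^{jM_1}\le1+C_j\eps$. For $1/3\le s\le1$ we have $\wt\Q^s_{x,y}[e^{jM_s}]\le C_je^{-2|x-y|/\rho}$.
\end{lem}
\begin{proof}
Let $f(z)=\sum_{i=1}^d(\cosh(4\sqrt d\,jz_i/\rho)-1)$. The generator of $Z$ maps $f$ to $a(f+d)$, where $0\le a\le C_j\eps^2$. Hence $e^{-as}f(Z_s)-ad\int_0^se^{-au}du$ is a martingale starting at $0$. Since $e^{-\wt A}$ decreases, for every stopping time $\tau$ we get
$$
\E\big[e^{-\wt A_\tau}f(Z_\tau);\tau\le1\big]\le C_j\eps^2\Phi(x),
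$$
first for bounded $V$ and then by truncation. Let $\tau$ be the first time that $\max_i|Z^i|$ exceeds $\rho r/(2\sqrt d)$. We obtain $\E[e^{-\wt A_s};M_s>r]\le C_j\eps^2\Phi(x)/(\cosh(2jr)-1)$. We use this for $r>\eps$, and the bound $\sigma_x(s)$ for $r\le\eps$. Integrating against $je^{jr}dr$ gives \eqref{e:moment}. The case $V=0$ is the second claim.

For the last claim, $M_s\ge|x-y|/\rho$ on the bridge, so it suffices to bound $\wt\Q^s_{x,y}[e^{(j+2)M_s}]$. By the Cauchy-Schwarz inequality and time reversal, this is at most $\E e^{2(j+2)M_{s/2}}$ times the supremum of the density of $Z_{s/2}$.
\end{proof}

Call $x\in D$ \emph{low} if $V(x)\le N/2$, and \emph{high} otherwise. A function $f\ge0$ on $[0,1]$ is \emph{admissible} for a low point $x$ if $f=(1+O(\eps))e_{V(x)}$. It is admissible for a high point $x$ if
\begin{equation}\label{e:adm}
\int_0^1f=(1+O(\eps))\phi(x)\quad\mbox{and}\quad f(s)\le CNe^{-sN/2}\phi(x)\ \mbox{ for }1/N\le s\le1.
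\end{equation}

\begin{lem}\label{l:adm}
The functions $\sigma_x^+$, $\sigma^-_x$ and $\chi(x)e_{V(x)}$ are admissible for $x$. If $x$ is low, then $\chi(x)=1+O(\eps)$, and so $\phi(x)\ge c/N$.
\end{lem}
\begin{proof}
Let $x$ be low. By \eqref{e:Lip}, $\wt A_s\ge sV(x)-\eta-M_s$, and $\wt A_s\le sV(x)+\eta+M_s$ on $\{M_s\le1\}$. So $\sigma^\pm_x$ are admissible by Lemma \ref{l:moment}. On $B=B(x,\rho)$ we have $|V-V(x)|\le\eps$. Split the integral defining $\phi(x)$ at $\tau_B$. By \eqref{e:G} and $\phi\le1$, the first part is $(1+O(\eps))w(x)$ and the second is $O(\eps^2)w(x)$. Hence $\chi(x)=1+O(\eps)$.

Let $x$ be high. For $\chi(x)e_{V(x)}=\phi(x)(1+V(x))e_{V(x)}$, \eqref{e:adm} is immediate. By \eqref{e:moment}, $\int_0^1\sigma^\pm_x=(1+O(\eps))\Phi(x)$. For $s\ge1/N$, \eqref{e:Lip} gives $\wt A_s\ge\wt A_{1/N}+sN/2-1-M_s$. Using independence of increments, \eqref{e:moment} and the monotonicity of $\sigma_x$, we get
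\begin{equation}\label{e:tail}
\sigma^+_x(s)\le Ce^{-sN/2}\big(\sigma_x(1/N)+\Phi(x)\big)\le CNe^{-sN/2}\Phi(x).
\end{equation}
It remains to show that $\phi(x)=(1+O(\eps))\Phi(x)$. Conditioning on the first large jump,
$$
\phi(x)=\int_0^\infty e^{-(1+\lambda)s}\,\E\big[e^{-\wt A_s}\big(1+J*\phi(x+Z_s)\big)\big]ds,\qquad0\le J*\phi\le\lambda.
$$
By \eqref{e:tail}, both $\int_0^1s\sigma_x(s)ds$ and $\int_1^\infty e^{-s}\sigma_x(s)ds\le\sigma_x(1)$ are at most $C\Phi(x)/N$. The claim follows.
\end{proof}

From now on we fix $x,y\in D$ and write
$$
X=\chi(x)\chi(y),\qquad E_0=E(V(x),V(y)),\qquad R=e^{-K/2}\phi(x)\phi(y).
$$

\begin{lem}\label{l:conv}
If $f_x,f_y$ are admissible for $x,y$, and $v\ge0$, then
\begin{align*}
f_x*f_y(1)&=(1+O(\eps))XE_0+O(R),\\
f_x*e_v*f_y(1)&=(1+O(\eps))XE(V(x),v,V(y))+O(R).
\end{align*}
\end{lem}
\begin{proof}
By Lemma \ref{l:adm} it suffices to show that, up to the stated errors, the left-hand sides do not depend on the admissible functions chosen. Replace the factors of low points by the corresponding exponentials. This settles the case of two low points. For two high points, \eqref{e:adm} gives $f_x*f_y(1)\le CNe^{-N/4}\phi(x)\phi(y)\le CR$.

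In all other cases the expression is $f*g(1)$. Here $f$ is the convolution of the one or two high factors, each extended by zero beyond $1$, and $g$ is the convolution of one or two exponentials. Let $\Pi$ be the product of $\phi$ over the high points. By \eqref{e:adm},
$$
\int f=(1+O(\eps))\Pi,\qquad\int f(s)e^{sN/4}ds\le C\Pi,\qquad\Pi\le CN\phi(x)\phi(y).
$$
Let $v_0$ be the smallest rate in $g$. If $v_0>K$, then $g\le e_K$ on $[0,1]$, so $f*g(1)\le Ce^{-K}\Pi\le CR$.

Suppose that $v_0\le K$. The function $e^{v_0s}g(s)$ is non-negative, non-decreasing and concave. Hence $(1-s)g(1)\le g(1-s)\le e^{Ks}g(1)$ for $s\ge0$, where $g=0$ on $(-\infty,0)$. Since $s\le e^{Ks}-1\le(4K/N)e^{sN/4}$, we obtain $f*g(1)=(1+O(\eps))\Pi g(1)$.
\end{proof}

Write $p=\sum_{n\ge0}p_n$, where $p_n$ is the contribution of the bridge paths with exactly $n$ large jumps. Thus $p_0=e^{-\lambda}\wt\Q^1_{x,y}[e^{-\wt A_1}]$. For $n\ge1$,
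\begin{equation}\label{e:pn}
p_n=e^{-\lambda}\!\!\int\limits_{0<t_1<\dots<t_n<1}\!\!dt\int dz_1\cdots dz_{n-1}\,\E\bigg[\prod_{i=1}^nJ(z_i-z_{i-1})\exp\Big(-\sum_{i=0}^n\int_{t_i}^{t_{i+1}}V(z_i+Z_s)ds\Big)\bigg],
\end{equation}
where $t_0=0$, $t_{n+1}=1$, $z_0=x$ and $z_n=y-Z_1$. Let $q_0$ be the term $p_0$ for $V=0$. By \eqref{e:J},
\begin{equation}\label{e:qsum}
q(x,y)=q_0+(1+O(\lambda))J(x-y).
\end{equation}

\begin{lem}\label{l:p0}
$p_0=XE_0\,q_0+O\big(\eps XE_0+\rho^{d+\alpha}R\big)q(x,y)$.
\end{lem}
\begin{proof}
Note that $e^{-|x-y|/\rho}\le C\rho^{d+\alpha}q(x,y)$. Let both points be low and put $\xi=\eta(1+\rho M_1)$. Along the bridge $|V_N-V(x)|\le\xi$, and $V=V_N$ there if $\xi\le1$. Also $|V(y)-V(x)|\le\xi$. Hence $(1-2\xi)E_0\le e^{-\wt A_1}\le e^{2\xi}E_0$, and so $|e^{-\wt A_1}-E_0|\le C\eta\rho\,e^{M_1}E_0$. By Lemma \ref{l:moment}, $|p_0-E_0q_0|\le C\eta\rho^kE_0q(x,y)$. Since $X=1+O(\eps)$, the claim follows.

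Now let one of the points be high. Cut the bridge into three equal parts and apply Lemma \ref{l:moment} to the middle one. With Lemma \ref{l:adm} this gives
$$
p_0\le e^{-|x-y|/\rho}\,\wt\Q^1_{x,y}\big[e^{-\wt A_1+M_1}\big]\le Ce^{-|x-y|/\rho}\sigma^+_x(\tfrac13)\sigma^+_y(\tfrac13)\le Ce^{-|x-y|/\rho}N^2e^{-N/6}\phi(x)\phi(y).
$$
Moreover, $q_0\le Ce^{-2|x-y|/\rho}$ and $V(x)\wedge V(y)\ge N/2-1-|x-y|/\rho$. By Lemma \ref{l:E}(i),
$$
XE_0q_0\le Ce^{-|x-y|/\rho}e^{-N/4}\phi(x)\phi(y).
$$
Both bounds are $O(\rho^{d+\alpha}R)q(x,y)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:key}]
We first estimate \eqref{e:pn} from above. Replace $J(z_n-z_{n-1})$ by $J(y-z_{n-1})$, and $V(z_i+Z_s)$ by $v_i:=V_N(z_i)$ for $0<i<n$. By \eqref{e:Lip} and \eqref{e:J}, this costs at most a factor $e^{\eta+kM_1}$. Now $\rho M_1$ is at most the sum of the oscillations of $Z$ on $[0,t_1]$, $[t_1,t_n]$ and $[t_n,1]$. These three pieces are independent. The last piece of $z_n+Z$, reversed in time, has the law of $y+Z$. Therefore, with $z_n$ now equal to $y$,
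$$
p_n\le(1+C\eps)\int\prod_{i=1}^nJ(z_i-z_{i-1})\;\sigma^+_x*e_{v_1}*\dots*e_{v_{n-1}}*\sigma^+_y(1)\,dz_1\cdots dz_{n-1}.
$$
Let $T$ be this integral for $n=2$. For $n\ge3$ we have $e_{v_1}*\dots*e_{v_{n-1}}\le\sum_ie_{v_i}/(n-2)!$ on $[0,1]$. Integrating out all the points except $z_i$ by \eqref{e:J}, we get
$$
\sum_{n\ge3}p_n\le C\sum_{n\ge3}\frac{(n-1)(C\lambda)^{n-2}}{(n-2)!}\,T\le C\lambda T.
$$

For the lower bound we take $n=1,2$, and for $n=2$ we keep only low points $z_1$. If $M',M'',M'''$ are the three oscillations divided by $\rho$, then $e^{-kM_1}\ge(1-kM')_+(1-kM'')_+(1-kM''')_+$. Where this product is positive we have $M_1\le2$, so that $V=V_N$ along $z_1+Z$. The same argument now gives
\begin{align*}
p_1&\ge(1-C\eps)J(x-y)\,\sigma^-_x*\sigma^-_y(1),\\
p_2&\ge(1-C\eps)\int_{\{V\le N/2\}}J(x-z)J(z-y)\,\sigma^-_x*e_{V(z)}*\sigma^-_y(1)\,dz.
\end{align*}

Let $S$ be the function of Lemma \ref{l:E} with $a=V(x)$ and $a'=V(y)$. For $v\ge N/2$ we have $XS(v)\le CR$. Lemmas \ref{l:conv} and \ref{l:E}(ii), together with \eqref{e:J}, thus give
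\begin{align*}
\sum_{n\ge1}p_n&=(1+O(\eps))X\Big(J(x-y)E_0+\int_{\{V\le N/2\}}J(x-z)J(z-y)S(V(z))dz\Big)\\
&\quad+O(\eps XE_0+R)q(x,y).
\end{align*}
If $z$ is low and $S(V(z))\ne0$, then $V_N(x)-V_N(z)\ge1$, so $|x-z|\ge1/\eta-1\ge\rho$. Hence $J(x-z)=(1+O(\eps))q(x,z)$ by \eqref{e:q2}, and similarly for $y$. Also $F_2=\int q(x,z)q(z,y)S(V(z))dz$, and the set $\{V>N/2\}$ contributes $O(R)q(x,y)$ to $XF_2$. Adding Lemma \ref{l:p0} and using \eqref{e:qsum}, we arrive at
\begin{equation}\label{e:almost}
p(x,y)=(1+O(\eps))XF(x,y)+O(\rho^{d+\alpha}R)q(x,y).
\end{equation}

It remains to absorb the last term. Let $z_0$ be the point given by (V2) for $x$. On $B(z_0,1)$ we have $V\le\eta N+1$ and $q(x,z)q(z,y)\ge ce^{-2(d+\alpha)\eta N}q(x,y)$. By Lemma \ref{l:E},
$$
XF(x,y)\ge cX\int_{B(z_0,1)}q(x,z)q(z,y)E(V(x),V(z),V(y))dz\ge ce^{-C\eta N}\phi(x)\phi(y)q(x,y).
$$
Since $\eta N=\sqrt\eta K$ and $K\ge\rho$, we have $\rho^{d+\alpha}e^{C\eta N-K/2}\le C\eps$ for small $\eta_0$. So the last term of \eqref{e:almost} is $O(\eps)XF(x,y)$.
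\end{proof}

\section{Small time asymptotics}\label{s:5}

For $\kappa\in\sS(\psi)$, put $F^*=F_1+F_2^*$, where
$$
F_2^*(t,x,y)=\frac{\Theta(t)}{\kappa(x)\kappa(y)}\1_{\{\kappa(x)\wedge\kappa(y)\ge1/t\}},\qquad\Theta(t)=\int\nu(z)^2e^{-t\kappa(z)}dz.
$$

\begin{thm}\label{t:small}
Let $\kappa\in\sS(\psi)$ be regular. Uniformly as $t\to0$,
$$
p(t,x,y)\sim\chi_t(x)\chi_t(y)F(t,x,y)\quad\mbox{and}\quad F(t,x,y)\sim F^*(t,x,y).
$$
If \eqref{e:Dini} holds, then $p\sim F\sim F^*$ uniformly. If it fails, then for all small $t$ and all $y$, both $p(t,x,y)/F(t,x,y)$ and $p(t,x,y)/\psi(|x|)$ tend to infinity as $x\to0$.
\end{thm}

For $b|x|^{-\beta}$, computing $\Theta(t)$ in polar coordinates gives \eqref{e:explicit}.

\begin{thm}\label{t:sets}
Let $\kappa:\R^d\to[0,\infty]$. Suppose that $(1+\kappa)^{-1/\beta}$ is Lipschitz for some $\beta>\alpha$, and that $\sup_{x\in D}\inf_z(\kappa(z)+|x-z|)<\infty$. Then there is $\theta>0$ such that $p=(1+O(t^\theta))F$ as $t\to0$, uniformly on $D\times D$.
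\end{thm}

Examples are $e^{1/|x|}$, $\sum_{i<j}|x_i-x_j|^{-\beta}$, and ${\rm dist}(x,\Sigma)^{-\beta}$, where $\Sigma$ is any compact set or the complement of any bounded open set.

\subsection{Proofs of Theorems \ref{t:small} and \ref{t:sets}}

For $\kappa\in\sS(\psi)$ and small $t$, let $V=t\kappa$, $r=\psi^{-1}(t)$ and $\epsilon=t/r^\alpha$. Then $\epsilon\to0$ as $t\to0$. By \eqref{e:psi}, for each $\delta>0$,
\begin{equation}\label{e:V}
|z|\ge cr(1+V(z))^{-1/\beta_1},\qquad V(z)\le C_\delta\ \mbox{ if }|z|\ge\delta r,\qquad V(z)<1\ \mbox{ if }|z|\ge C_1r.
\end{equation}
In particular, $\Theta(t)\asymp r^{-d-2\alpha}$.

\begin{lem}\label{l:star}
If $\kappa$ is regular, then $F\sim F^*$ uniformly as $t\to0$.
\end{lem}
\begin{proof}
If $m=V(x)\wedge V(y)<1$, then $F_2=F_2^*=0$. So let $m\ge1$, which forces $|x|,|y|\le C_1r$. Put $a=1/(8(d+\alpha))$. We claim that $V(z)\le m-1$ implies
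\begin{equation}\label{e:far}
|x-z|\wedge|y-z|\ge c(r+|z|)e^{-2aV(z)}.
\end{equation}
This is clear if $|z|\ge2C_1r$. Otherwise, choose $s_0<1/2$ so that $\omega(s)\le a/\log(1/s)$ for $s\le s_0$. If $s=|x-z|/|z|\le s_0$, then $1\le V(x)-V(z)\le V(z)\omega(s)$, so $s\ge e^{-aV(z)}$. Thus in any case $|x-z|\ge s_0|z|e^{-aV(z)}$, and \eqref{e:far} follows from \eqref{e:V}.

Now $\kappa(x)\kappa(y)F_2$ is the integral of
$$
\frac{q(t,x,z)}t\,\frac{q(t,z,y)}t\,\frac{V(x)V(y)\,e^{-V(z)}}{(V(x)-V(z))(V(y)-V(z))}\,\1_{\{V(z)\le m-1\}}.
$$
By \eqref{e:far} and Lemma \ref{l:E}(ii), this function is at most $C(r+|z|)^{-2d-2\alpha}$. The same bound holds for $\nu^2e^{-V}$. In particular, $F_2\le CF_2^*$.

It suffices to consider sequences $(t,x,y)$ with $t\to0$ along which $m$ is bounded or $m\to\infty$. In the first case $q(t,x,y)\ge c\epsilon r^{-d}$, so Lemma \ref{l:E}(i) gives $F_2^*\le C\epsilon F_1$. In the second case $|x|+|y|=o(r)$. Then the ratio of the two integrands tends to $1$ uniformly on $\{|z|\ge\delta r\}$, by \eqref{e:q2} and \eqref{e:V}. The set $\{|z|<\delta r\}$ contributes $O(\delta^d)\Theta(t)$ to both integrals. Hence $F_2\sim F_2^*$.
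\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:small}]
Fix $\eta\le\eta_0$, and put $\ell=\log(r/t^{1/\alpha})$ and $N=2\ell/\eta$. Note that $\ell\to\infty$. We check (V1) and (V2) for $t\kappa(t^{1/\alpha}\cdot)$ when $t$ is small.

Every point is within distance $r$ of $\{|z|\ge r\}$, where $t\kappa\le C$. This gives (V2). Suppose that $t\kappa(x)\le N$ and $|z-x|\le t^{1/\alpha}$. By \eqref{e:V}, $|z-x|/|x|\le CN^{1/\beta_1}e^{-\ell}\le e^{-\ell/2}$. Hence
$$
t|\kappa(x)-\kappa(z)|\le N\omega(e^{-\ell/2})+Ct,
$$
which tends to $0$ by regularity. This gives (V1).

Since $\eta$ is arbitrary, Proposition \ref{p:key} and \eqref{e:scale} yield $p\sim\chi_t(x)\chi_t(y)F$. The remaining claims follow from Lemma \ref{l:star} and Proposition \ref{p:chi}, because $F^*\asymp\psi(|x|)$ as $x\to0$ for fixed $t$ and $y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sets}]
For $t\le1$ the functions $g=w_t^{1/\beta}$ are uniformly Lipschitz, and $g\le t^{1/\beta}$. Define $\delta$ by $\delta^2=t^{1/\alpha-1/\beta}$. Let $\eta$ be a sufficiently small positive power of $t$, and let $N=\eta^{-2}$. If $t\kappa(x)\le N$ and $|z-x|\le t^{1/\alpha}$, then $|g(z)/g(x)-1|\le C\delta^2N^{1/\beta}$. So $t|\kappa(z)-\kappa(x)|\le C\delta^2N^{1+1/\beta}\le\eta$, which is (V1). Condition (V2) holds because $\log(1/t)=o(\eta N)$.

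It remains to estimate $\chi_t$. Let $x\in D$ and $\varrho=\delta g(x)$. Then $w=(1+O(\delta))w(x)$ on $B(x,\varrho)$, and $w(x)\varrho^{-\alpha}\le\delta^\alpha$. Since $w(z)\le Cw(x)+C(|z-x|^\beta\wedge t)$, we also have $\int_{|z-x|>\varrho}\nu(x-z)w(z)dz\le C\delta^\alpha$. By \eqref{e:U}, the finite number $M=\sup_{\{w\ge c_0\}}\chi$ satisfies $M\le1+C(\delta+\delta^\alpha)M$ for every $c_0>0$. Together with \eqref{e:L}, this gives $\chi_t=1+O(\delta+\delta^\alpha)$ on $D$.
\end{proof}

\begin{remark}\label{r:Dini}
The bounds of \cite[Theorem 4.1]{CS} are those given by \eqref{e:CS}, with $s^\beta$ replaced by $\psi(s)$ and $t^{1/\beta}$ by $\psi^{-1}(t)$. For any $\kappa\in\sS(\psi)$, they hold for small $t$ if and only if \eqref{e:Dini} holds.

To see this, let $1/\wt\kappa(x)=\int_1^2\psi(s|x|)ds/s$. Then $c\wt\kappa\1_{\{|x|\le1\}}\le\kappa\le C(1+\wt\kappa)$, and Theorem \ref{t:small} applies to both of these regular potentials. Under \eqref{e:Dini} the bounds follow from Lemma \ref{l:E}(i) and $\Theta(t)\asymp r^{-d-2\alpha}$. Here we use that the first term in \eqref{e:CS} dominates when $|x|\vee|y|\ge cr$. If \eqref{e:Dini} fails, then $p(t,x,y)/\psi(|x|)$ is unbounded near $x=0$, so the upper bound is false.
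\end{remark}

\begin{remark}\label{r:modulus}
The relation $p\sim F^*$ can fail when $\omega(s)=O(1/\log(1/s))$. Let $\kappa_0=|x|^{-\beta}$ with $\beta>\alpha$, choose points with $|x_n|=4^{-n}$, and put
$$
\kappa(x)=\kappa_0(x)\Big(1+\sum_{n\ge1}n^{-1}\big(1-|x_n|^{-3\beta/\alpha}|x-x_n|\big)_+\Big).
$$
This potential has the stated modulus, and $\chi_t\to1$ by Proposition \ref{p:chi}. Since $\kappa-\kappa_0\in L^{2d/\alpha}$, H\"older's inequality gives
$$
0\le(p^{\kappa_0}-p^\kappa)(t,x,x)\le\Q^t_{x,x}\Big[\int_0^t(\kappa-\kappa_0)(Y_s)ds\Big]\le Ct^{1/2}q(t,x,x).
$$
Take $x=y=x_n$ and $t=an|x_n|^\beta$ with $a>0$ small. Then this difference, and $F_2^*$ for both potentials, are $o(e^{-an}q)$. Hence $p^\kappa\sim p^{\kappa_0}\sim e^{-an}q$, while $F^*\sim e^{-an-a}q$ for $\kappa$.
\end{remark}

\subsection{The optimal rate}

In this subsection $\kappa=b|x|^{-\beta}$, $\epsilon=t(bt)^{-\alpha/\beta}$ and $\ell=\log(1/\epsilon)$. We take $t$ so small that $p\asymp F\asymp F^*$. Choose a smooth $\vartheta:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $g(v)=\vartheta(v)/v$. With $V=t\kappa$, let $\wt F=F_1+\wt F_2$, where
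$$
\wt F_2(t,x,y)=t^2\int\nu(x-z)\nu(y-z)\,g(V(x)-V(z))\,g(V(y)-V(z))\,e^{-V(z)}dz.
$$
Fix $\beta'\in(\alpha,\beta\wedge2)$, with $\beta'<1$ if $\alpha<1$, and let $\|\cdot\|$ be the norm of the H\"older space $C^{\beta'}(\R^d)$.

\begin{lem}\label{l:param}
$|\wt F-F|\le C\epsilon\ell^CF$ and $|t(\partial_t+\kappa(x)-L_x)\wt F|\le C\epsilon\ell^C(1+t\kappa(x))F$.
\end{lem}
\begin{proof}
By \eqref{e:scale} we may assume that, at the time considered, $t=\epsilon$ and $V(x)=|x|^{-\beta}$. Write $q=q(\epsilon,x,y)$, $m=V(x)\wedge V(y)$ and $W_x=1/(1+V(x))$. By Lemma \ref{l:E}(i),
\begin{equation}\label{e:Flow}
F\ge cW_xW_y\big(e^{-m}q+\epsilon^2\1_{\{m\ge1\}}\big).
\end{equation}
It follows that, for any fixed $j\ge0$, both
$$
N_1=\epsilon(1+m)^je^{-m}W_xW_y\,q\quad\mbox{and}\quad N_2=\epsilon^3W_xW_y(1+|x|)^{-d-\alpha}\1_{\{|y|\le1\}}
$$
are at most $C\epsilon\ell^jF$. For $N_1$, distinguish $m\le C\ell$ and $m>C\ell$; in the second case $(1+m)^je^{-m}q\le\epsilon^2$. For $N_2$, distinguish $m\ge1$ and $m<1$. Below, $j$ is a large fixed number.

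If $V(x)-V(z)\ge1$, then
\begin{equation}\label{e:geom}
|x|\le1,\qquad|x-z|\ge\frac{c(1+|z|)}{(1+V(z))^{1+1/\beta}},\qquad\frac1{V(x)-V(z)}\le(2+V(z))W_x.
\end{equation}
So, by \eqref{e:q2}, replacing both factors $q$ in $F_2$ by $\epsilon\nu$ produces an error $O(N_2)$. The resulting integrand differs from that of $\wt F_2$ only on $\{m-2\le V(z)\le m-1\}$. This set contributes at most $C\epsilon^2(1+m)^Ce^{-m}W_xW_y\1_{\{m\ge1\}}$, which is $O(N_1)$ because $q\ge c\epsilon$ when $m\ge1$. This proves the first claim.

Time derivatives of the cutoffs $\vartheta$ are supported in the same set and are estimated in the same way. Hence
\begin{equation}\label{e:res1}
t(\partial_t+\kappa(x))\wt F_2=\epsilon^2\int\nu(x-z)\nu(y-z)f_2(z)dz+O(N_1),
\end{equation}
where $f_2(z)=\vartheta(V(x)-V(z))\,g(V(y)-V(z))\,e^{-V(z)}$.

We shall use the following elementary fact. If $|\nabla^if(z)|\le B(|z|\wedge1)^{\beta-i}$ on $\R^d_0$ for $i=0,1,2$, then $\|f\|\le CB$. Up to a constant, the hypothesis holds for $f=U\circ V$ when
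\begin{equation}\label{e:symbol}
|U^{(i)}(v)|\le B(1+v)^{-1-i},\qquad v\ge0,\quad i=0,1,2.
\end{equation}
By this fact and \eqref{e:geom}, the function $x\mapsto\nu(x-z)g(V(x)-V(z))$ has norm at most $C(1+V(z))^C$. It is supported in the closed unit ball, so its image under $L$ is bounded by $C(1+V(z))^C(1+|x|)^{-d-\alpha}$. Therefore
\begin{equation}\label{e:res2}
|tL_x\wt F_2|\le CN_2/W_x.
\end{equation}

We turn to $F_1$. Let $f=E(V(\cdot),V(y))$. Direct differentiation gives $t(\partial_t+\kappa(x))E(t\kappa(x),t\kappa(y))=f(y)-f(x)$. So $t(\partial_t+\kappa(x)-L_x)F_1=-\epsilon\sR f$, where $\sR$ is defined in \eqref{e:R} below. Since $f_2$ vanishes near $x$ and $y$, \eqref{e:q2} and \eqref{e:geom} give
\begin{equation}\label{e:res3}
\epsilon\sR f_2=\epsilon^2\int\nu(x-z)\nu(y-z)f_2(z)dz+O(N_2/W_x).
\end{equation}
Finally, $f-f_2=U\circ V$, and we claim that $U$ satisfies \eqref{e:symbol} with $B=C(1+m)^Ce^{-m}W_y$. For $v\le m-2$ this is clear from $U(v)=-e^{-V(y)}/(V(y)-v)$. For $v\ge m-2$, splitting the integral at $s=1/2$ gives
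$$
|\partial_v^iE(v,V(y))|=\int_0^1s^ie^{-sv-(1-s)V(y)}ds\le\frac{Ce^{-m}}{(3+v-m)^{1+i}(3+V(y)-m)}.
$$
In this range the part coming from $f_2$ is supported in $[m-2,m-1]$, where it and its first two derivatives are $O((1+m)e^{-m}W_y)$. This proves the claim. By Lemma \ref{l:comm}, $|\epsilon\sR(f-f_2)|\le CN_1/W_x$. Combining this with \eqref{e:res1}, \eqref{e:res2} and \eqref{e:res3}, in which the two main terms cancel, completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}(i)]
Fix $y$ and $0<s_0<t$, and write $\wt F_s=\wt F(s,\cdot,y)$. For $s\in[s_0,t]$, the functions $\wt F_s$ are bounded in $C^{\beta'}$, and $\partial_s\wt F_s$ and $\kappa\wt F_s$ are bounded. By Dynkin's formula,
$$
\wt F_t-P_{t-s_0}\wt F_{s_0}=\int_{s_0}^tP_{t-s}(\partial_s+\kappa-L)\wt F_s\,ds.
$$
As $s_0\to0$ we have $\wt F_{s_0}\sim p(s_0,\cdot,y)$ uniformly, so $P_{t-s_0}\wt F_{s_0}\to p(t,\cdot,y)$. We apply Lemma \ref{l:param} at each time $s$, together with $F\le Cp$ and the Chapman-Kolmogorov equation. This yields
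$$
|\wt F-p|(t,x,y)\le C\epsilon\ell^C\big(p(t,x,y)+\Q^t_{x,y}[A_te^{-A_t}]\big).
$$
For every $a>0$, $\Q^t_{x,y}[A_te^{-A_t}]\le a\,p^\kappa+Ce^{-a/4}p^{\kappa/2}$. By \eqref{e:explicit} for $\kappa/2$, Lemma \ref{l:E}(i) and \eqref{e:Flow}, we have $p^{\kappa/2}\le C\epsilon^{-2-d/\alpha}p^\kappa$. Taking $a=C\ell$ proves \eqref{e:rate}.

For optimality, let $\delta$ be the larger of the values of the left-hand side of \eqref{e:rate} at $t$ and $2t$. Then
$$
F(2t,x,y)\ge(1-C\delta)\int F_1(t,x,z)F_1(t,z,y)dz.
$$
Divide by $t\nu(y)$ and let $|y|\to\infty$. Fatou's lemma, applied on $\{|z-y|<|y|/2\}$ and on $\{|z|<|y|/2\}$, gives
$$
2E(2V(x),0)\ge(1-C\delta)\Big(E(V(x),0)+\int F_1(t,x,z)E(V(z),0)dz\Big),
$$
where $V=t\kappa$. Now multiply by $V(x)$ and let $x\to0$:
$$
1\ge(1-C\delta)\Big(1+\int q(t,0,z)e^{-V(z)}E(V(z),0)dz\Big)\ge(1-C\delta)(1+c\epsilon).
$$
Hence $\delta\ge c\epsilon$.
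\end{proof}

\section{Large time asymptotics}\label{s:6}

Let $\gamma=(\alpha-d)_+$, $h_0(x)=|x|^\gamma$ and $v_t=P_th_0/h_0$. If $d\ge\alpha$, then $h_0=1$ and $q^0=q$. The next result contains Theorem \ref{t:main}(ii).

\begin{thm}\label{t:large}
Let $\kappa\in\sS(\psi)$ and suppose that $\kappa(x)=o(|x|^{-\alpha})$ as $|x|\to\infty$. Then, uniformly as $t\to\infty$,
\begin{equation}\label{e:vv}
p(t,x,y)\sim v_t(x)v_t(y)\,q^0(t,x,y).
\end{equation}
If $\kappa(x)=O(|x|^{-\beta})$ at infinity for some $\beta>\alpha$, then \eqref{e:large} holds. Here $h=\lim_{t\to\infty}P_th_0$ if $d\ne\alpha$, and $h=\lim_{t\to\infty}(\log t)P_t1$ if $d=\alpha$.
\end{thm}

Let $\bar q(t,x,y)=q^0(t,x,y)/(h_0(x)h_0(y))$, and define $\bar p$ from $p$ in the same way. Let $\bar Q_t,\bar P_t$ be the corresponding integral operators with respect to the measure $\bar m(dz)=h_0(z)^2dz$. Then $v_t=\bar P_t1$. We use two known facts:
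\begin{equation}\label{e:qbar}
\bar Q_t1=1,\qquad\bar q(t,x,y)\asymp(t^{1/\alpha}+|x|)^{-\gamma}(t^{1/\alpha}+|y|)^{-\gamma}q(t,x,y).
\end{equation}
Both are trivial unless $d=1<\alpha$. In that case the first is the invariance of $|x|^{\alpha-1}$ for the process killed at zero \cite{YYY}. The second follows from the estimates of \cite{BGR} for the complement of an interval, restated in \cite[Proposition 2.4(ii)]{CS}, by shrinking the interval to a point.

\begin{lem}\label{l:average}
Fix $C_0\ge1$. As $s\to0$, $\int\bar q(1,z,y)\pi(dz)\sim\bar q(1,x,y)$, uniformly in $x,y$ and in all probability measures $\pi(dz)\le C_0\bar q(s,x,z)\bar m(dz)$.
\end{lem}
\begin{proof}
For $|z-x|>\varrho$ we have $q(s,x,z)\le C_\varrho s\,q(1,x,z)$. So by \eqref{e:qbar},
\begin{equation}\label{e:tight}
\int_{|z-x|>\varrho}\bar q(s,x,z)\bar q(1,z,y)\bar m(dz)\le C_\varrho s^{1-\gamma/\alpha}\bar q(1,x,y).
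\end{equation}
Integrating in $y$ shows that $\pi(\{|z-x|>\varrho\})\to0$ uniformly. It is therefore enough to prove that
$$
\Omega(\varrho):=\sup\{\bar q(1,x,y)/\bar q(1,x',y):\ |x-x'|\le\varrho,\ y\in\R^d_0\}
$$
tends to $1$ as $\varrho\to0$. This is done by an oscillation argument of the usual kind. By \eqref{e:qbar}, $\Omega$ is finite.

Let $|x-x'|\le s^{1/\alpha}\le\varrho$, and let $\pi,\pi'$ have $\bar m$-densities $\bar q(s,x,\cdot)$ and $\bar q(s,x',\cdot)$. By \eqref{e:qbar}, $\pi\ge c_1\pi'$ with $c_1=c_1(d,\alpha)\in(0,1)$. Put $f=\bar q(1,\cdot,y)$ and $a=\inf_{B(x,2\varrho)}f$. By \eqref{e:tight}, as $s\to0$,
$$
\pi'f\ge(1-o(1))a,\qquad(\pi-c_1\pi')f\le\big((1-c_1)\Omega(4\varrho)+o(1)\big)a.
$$
Hence $\bar q(1+s,x,y)/\bar q(1+s,x',y)\le c_1+(1-c_1)\Omega(4\varrho)+o(1)$. By scaling, the supremum of the left-hand side is at least $\Omega(0+)$. Letting $s\to0$ and then $\varrho\to0$, we get $\Omega(0+)\le c_1+(1-c_1)\Omega(0+)$. Thus $\Omega(0+)=1$.
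\end{proof}

\begin{lem}\label{l:dom}
There is $C_0=C_0(d,\alpha)$ such that $\bar p(t,x,y)\le C_0v_t(x)\bar q(t,x,y)$ for all $x,y$ and all large $t$.
\end{lem}
\begin{proof}
By scaling, we may assume that $t=1$ and $\kappa\le1$ off $B(0,1)$. Since $p\le q^0$, Lemma \ref{l:apriori}(i) gives $p(1,x,y)\le Cu(x)(1\wedge|y|)^\gamma q(1,x,y)$. By \eqref{e:qbar}, it remains to show that $u(x)(1+|x|)^\gamma\le CP_1h_0(x)$. For $|x|\le2$ this follows from Lemma \ref{l:apriori}(ii), since $h_0\ge\varphi$. For $|x|>2$, use $u\le1$ and keep only the paths that stay in $B(x,1)$.
\end{proof}

Put $g(\varrho)=\inf_{|z|\le\varrho}\int_0^1q(s,z,0)ds$ and
$$
\Delta(T)=\inf_{0<\varrho<1}\Big(\sup_{|z|>\varrho}T\kappa(T^{1/\alpha}z)+\frac{\varrho^\gamma}{g(\varrho)}\Big).
$$
By \eqref{e:q}, $\varrho^\gamma/g(\varrho)$ is comparable to $\varrho^{|d-\alpha|}$ if $d\ne\alpha$, and to $1/\log(e/\varrho)$ if $d=\alpha$. So $\Delta(T)\to0$ as $T\to\infty$.

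\begin{lem}\label{l:middle}
Let $0<s\le1$. For the potential $T\kappa(T^{1/\alpha}\cdot)$, the kernel of $\bar Q_s(\bar Q_1-\bar P_1)\bar Q_s$ is at most $C_s\Delta(T)\bar q(1,x,y)$.
\end{lem}
\begin{proof}
Multiplied by $h_0(x)h_0(y)$, the kernel equals $\Q^{1+2s}_{x,y}[1-e^{-(A_{1+s}-A_s)};\,Y\mbox{ avoids }0]$. Paths that stay in $\{|z|>\varrho\}$ during $[s,1+s]$ contribute at most $\sup_{|z|>\varrho}T\kappa(T^{1/\alpha}z)\,q^0(1+2s,x,y)$.

Let $T_\varrho$ be the entrance time of $\{|z|\le\varrho\}$. By the strong Markov property and \eqref{e:qbar}, the other paths contribute at most
$$
C_s\varrho^\gamma(1\wedge|y|)^\gamma q(1,0,y)\int q^0(s,x,z)\P_z(T_\varrho\le1)dz.
$$
The strong Markov property also gives $g(\varrho)\P_z(T_\varrho\le1)\le\int_0^2q(r,z,0)dr$. So the last integral is at most $C_s(1\wedge|x|)^\gamma q(1,x,0)/g(\varrho)$. Finally, $q(1,x,0)q(1,0,y)\le Cq(1,x,y)$.
\end{proof}

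\begin{proof}[\bf Proof of Theorem \ref{t:large}]
Rescale so that a large time $T$ becomes $1$. By Lemmas \ref{l:dom} and \ref{l:middle},
$$
0\le v_1-v_2=\bar P_1(\bar Q_1-\bar P_1)1\le C_0v_1\,\bar Q_1(\bar Q_1-\bar P_1)\bar Q_11\le C\Delta(T)v_1.
$$
In the original scale, this reads
\begin{equation}\label{e:slow}
1-C\Delta(T)\le v_{2T}/v_T\le1.
\end{equation}
Next fix a small $s>0$, put $T=t/(1+2s)$ and rescale again. We have
$$
\bar P_{1+2s}=\bar P_s\bar Q_1\bar P_s-\bar P_s(\bar Q_1-\bar P_1)\bar P_s.
$$
For large $T$, the kernel of the second term is at most $C_s\Delta(T)v_s(x)v_s(y)\bar q(1,x,y)$. For the first term we apply Lemma \ref{l:average} in each variable, with $\pi(dz)=\bar p(s,x,z)\bar m(dz)/v_s(x)$ and its analogue for $y$. Its kernel is $v_s(x)v_s(y)\bar q(1,x,y)$, up to a factor that is uniformly close to $1$ when $s$ is small. By the same lemma, $\bar q(1+2s,x,y)/\bar q(1,x,y)$ is uniformly close to $1$. By \eqref{e:slow}, $v_s\sim v_{1+2s}$ uniformly as $T\to\infty$. Letting $t\to\infty$ and then $s\to0$ proves \eqref{e:vv}.

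Now let $\kappa=O(|x|^{-\beta})$ at infinity. If $d\ne\alpha$, then taking $\varrho$ to be a small negative power of $T$ gives $\Delta(T)\le CT^{-c}$. By \eqref{e:slow}, $v_t/v_\infty\to1$ uniformly, where $v_\infty=\lim_t v_t>0$. This gives \eqref{e:large} with $h=h_0v_\infty$.

It remains to treat $d=\alpha=1$, where $v_t=P_t1$. In this case $\E_x\log|Y_t|=\frac12\log(t^2+x^2)$. For $t\ge e$, the random variable $\log(e+|Y_t|)-\log(t+|x|)$ therefore has mean at least $-1$. It is also at most $\log(e+|Y_t-x|/t)$, so it is bounded in $L^1(\P_x)$. By Lemma \ref{l:dom}, if $f-\log(e+|\cdot|)$ is bounded, then
\begin{equation}\label{e:log}
P_tf(x)=v_t(x)\big(\log(t+|x|)+O(1)\big)\quad\mbox{for large }t.
\end{equation}

Choose a non-zero $\kappa_0\in C_c^\infty$ with $0\le\kappa_0\le\kappa$, and put $f=C+\|\kappa_0\|_1^{-1}\kappa_0*\log|\cdot|$. For large $C$ we have $f>0$ and $Lf=\pi\kappa_0/\|\kappa_0\|_1\le\kappa_0f$. Hence $P_tf\le f$, and \eqref{e:log} gives $v_t(z)\le C\log(e+|z|)/\log t$. With \eqref{e:vv},
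$$
p(t,x,z)\le\frac{Cv_t(x)\log(e+|z|)}{t\log t}.
$$
Finally, let $f(z)=\frac12\varphi(z)\log(1+z^2)$. The operator $L$ maps $\frac12\log(1+z^2)$ to $(1+z^2)^{-1}$, so $|Lf(z)|\le C(1+z^2)^{-1}$. Thus $\int|Lf-\kappa f|\log(e+|z|)dz<\infty$. By Dynkin's formula and \eqref{e:log},
$$
|\partial_tP_tf(x)|\le\frac{Cv_t(x)}{t\log t}\le\frac{CP_tf(x)}{t(\log t)^2}.
$$
So $P_tf/h\to1$ uniformly for some positive function $h$. By \eqref{e:log}, $v_t(x)\sim h(x)/\log(t+|x|)$ uniformly, and \eqref{e:large} follows from \eqref{e:vv}.
\end{proof}

\section{Green function asymptotics}\label{s:7}

\begin{proof}[\bf Proof of Theorem \ref{t:main}(iii)]
Assume that $|x|\le|y|\to0$. Put $\mu=\sqrt{\kappa(x)\kappa(y)}$ and $\mu_s=s\kappa(x)+(1-s)\kappa(y)$. Then
$$
\int_0^\infty F_1(t,x,y)dt=\int_0^1G_{\mu_s}(x-y)ds.
$$
We claim that this is $\sim G_\mu(x-y)$. It suffices to consider sequences along which $\kappa(y)|x-y|^\alpha$ tends to infinity or stays bounded. In the first case, use \eqref{e:G} and $\int_0^1\mu_s^{-2}ds=\mu^{-2}$. In the second case $|x-y|=o(|y|)$, so $\mu_s/\mu\to1$. Then $G_{\mu_s}/G_\mu\to1$ uniformly, because $|\partial_tq|\le Cq/t$.

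The function $G_\mu$ is radially decreasing and $\mu|y|^\alpha\to\infty$. So \eqref{e:G} gives $\mu^2G_\mu(x-y)\ge c|y|^{-d-\alpha}$. Fix a small $t_0$. By dominated convergence,
$$
\mu^2|y|^{d+\alpha}\int_0^{t_0}F_2^*\,dt\le C\int_0^{t_0}\Big(1\wedge\frac{|y|}{t^{1/\beta}}\Big)^{d+\alpha}t^{-\alpha/\beta}dt\to0.
$$
Lemma \ref{l:E}(i) gives $\mu^2\int_{t_0}^\infty F_1dt\le C_{t_0}$. Let $x_0$ be a unit vector. By \eqref{e:explicit}, $p(t_0/3,x,\cdot)\le C_{t_0}|x|^\beta p(t_0/3,x_0,\cdot)$, and similarly for $y$. Hence $\mu^2p(t,x,y)\le C_{t_0}p(t,x_0,x_0)$ for $t\ge t_0$. The right-hand side is integrable on $[t_0,\infty)$ by \eqref{e:large} and \eqref{e:qbar}.

Thus $\int_0^{t_0}F_2^*\,dt$, $\int_{t_0}^\infty F_1dt$ and $\int_{t_0}^\infty p\,dt$ are all $o(G_\mu(x-y))$. Since $p/F^*$ is uniformly close to $1$ on $(0,t_0]$ when $t_0$ is small, the result follows.
\end{proof}

\section{Appendix}\label{s:8}

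Let $\beta'\in(\alpha,2)$, with $\beta'<1$ if $\alpha<1$, and let $\|\cdot\|$ be the norm of $C^{\beta'}(\R^d)$. Then $\|Lf\|_\infty\le C\|f\|$. For fixed $t,x,y$, put $u=q(t,\cdot,y)$ and
\begin{equation}\label{e:R}
\sR f=L\big[(f-f(x))u\big](x)-t^{-1}u(x)\,(f(y)-f(x)).
\end{equation}

\begin{lem}\label{l:comm}
$|\sR f|\le C\|f\|\,q(t,x,y)$, where $C=C(d,\alpha,\beta')$.
\end{lem}
\begin{proof}
Let $\|f\|=1$ and $\varrho=t^{1/\alpha}+|x-y|$. By Fourier inversion of $\nabla e^{-t|\xi|^\alpha}=-t(\nabla|\xi|^\alpha)e^{-t|\xi|^\alpha}$,
$$
{\rm p.v.}\int(z-x)\nu(z-x)u(z)dz=t^{-1}(y-x)u(x).
$$
So $\sR$ vanishes on affine functions. Let $f_0=f-f(x)$. If $\alpha\ge1$ and $\varrho\le1$, we also subtract $\nabla f(x)\cdot(z-x)$ from $f_0(z)$. In either case $\sR f=L[f_0u](x)-t^{-1}u(x)f_0(y)$, and $|f_0|\le C\varrho^\alpha$ on $B(x,2\varrho)$. Moreover, by Taylor's formula,
\begin{equation}\label{e:cut}
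\|f_0\zeta\|\le C\quad\mbox{if $\zeta$ is supported in $B(x,2\varrho)$ and }|\nabla^i\zeta|\le C\varrho^{-i},\ i=0,1,2.
\end{equation}
Let $\zeta_1$ be such a cutoff, equal to $1$ on $B(x,\varrho/8)$ and supported in $B(x,\varrho/4)$. Let $\zeta_2$ be its translate centered at $y$ if $|x-y|>t^{1/\alpha}$, and let $\zeta_2=0$ otherwise. Put $\zeta_3=1-\zeta_1-\zeta_2$.

By \eqref{e:q2}, we can apply \eqref{e:cut} to $\zeta_1u/u(x)$. This gives $|L[f_0\zeta_1u](x)|\le Cu(x)$.

On the support of $\zeta_3$ we have $u\le Cu(x)$. There we also have $|f_0(z)|\le C(|z-x|^{\beta'}\wedge1)$, except when the linear part has been subtracted and $|z-x|>2$. In that case $|f_0(z)|u(z)\le Ct\le Cu(x)$. Hence $|L[f_0\zeta_3u](x)|\le Cu(x)$.

If $|x-y|\le t^{1/\alpha}$, then $|f_0(y)|\le Ct$ and the proof is finished. Otherwise let $H=\nu(x-\cdot)\zeta_2f_0$. By \eqref{e:cut}, $\|LH\|_\infty\le C\nu(x-y)$, so
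$$
L[f_0\zeta_2u](x)=\E_yH(Y_t)=\nu(x-y)f_0(y)+O(t\nu(x-y)).
$$
By \eqref{e:q2}, $|\nu(x-y)-t^{-1}u(x)|\,|f_0(y)|\le Ct\nu(x-y)$. Since $t\nu(x-y)\asymp u(x)$ in this case, the lemma follows.
\end{proof}

\end{document}
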